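\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lg}{\mathcal{L}_{g}}
\newcommand{\MSG}{\mathcal{M}_{SG}^{+}(\mathbb{R}^{d})}

\title{A short proof of the existence and uniqueness criterion\\
for SPDE-based stationary random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract} \quad Carrizo Vergara, Allard and Desassis determined
when a linear Stochastic Partial Differential Equation (SPDE) with a continuous
symbol has a stationary solution in the second order sense, and when the spectral
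measure of that solution is unique. We give a short proof of their theorem in its
full generality. The operator is handled by one uniform approximation of its
symbol. One identity between measures gives both the necessity of the existence
condition and uniqueness. A solution is then written down as a single cosine wave
with random frequency and phase. The proof uses no random measures, no density
theorem in $L^2(\mu)$ and no construction of a Gaussian process.

\section{Introduction}

Many covariance models of spatial statistics can be described by an equation that
the random field satisfies. The standard example is the Mat\'ern model, which
\citet{Whittle1963} related to the equation $(\kappa^2-\Delta)^{\alpha/2}U=W$ with
White Noise $W$, and on which \citet{Lindgren2011} built a widely used
computational method. \citet[Theorem~1]{CAD2018} extended this correspondence to
every stationary source term and every operator with a continuous, polynomially
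bounded, Hermitian symbol $g$. Their theorem, set in the language of Generalized
Random Fields (GeRFs), says that a stationary solution exists exactly when the
spectral measure of the source, divided by $|g|^2$, has at most polynomial growth.

Most of the work in their proof goes into applying the operator when $g$ is not
smooth. They introduce random measures whose covariances are measures on
$\R^d\times\R^d$, and show that these can be multiplied by continuous functions.
This rests on a study of the space of rapidly decreasing continuous functions and
of its dual (their Proposition~2 and Appendix~B). They take as known that some
field has the required spectral measure. We refer throughout to the 2018 version
of their paper; we have not consulted the later journal version.

The shortest alternative known to us can be assembled from the spectral theory of
\citet{Ito1954} and \citet{GelfandVilenkin}. One proves that test functions are
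dense in $L^2(\mu)$, where $\mu$ is the spectral measure, and extends the field to
an isometry on that space. A field with a prescribed spectral measure is obtained
as a Gaussian process, from Kolmogorov's existence theorem. These steps are
presented in \citet[Section~2]{Major2017}, and \citet{Wahlberg2025} uses the same
Hilbert spaces to study filtering.

We keep the variance identity behind that isometry, but need neither the density
theorem nor Kolmogorov's theorem. First, the symbol divided by a suitable
polynomial vanishes at infinity. It can therefore be approximated uniformly, and
one approximating sequence serves all fields and all test functions. Second, the
integral in the existence condition is the normalizing constant of a probability
distribution on frequencies. One wave with a frequency drawn from this
distribution is already a solution.

The ingredients are classical, and our contribution is their arrangement into a
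short proof. The random wave is that of the spectral simulation method
\citep{Shinozuka1971}; reweighting its frequency by importance sampling is an idea
used by \citet{Emery2016}. We apply it to spectral measures of possibly infinite
mass. The final division of measures is a condensed form of the argument of
\citet{CAD2018}. No result of that paper is used.

Section~\ref{sec:result} states the theorem. Section~\ref{sec:proof} gives the
definitions and the complete proof, and Section~\ref{sec:conclusion} concludes.

\section{Presentation of the result}
\label{sec:result}

\subsection{Setting}

Throughout,
\[
w(\xi)=1+|\xi|^2,\qquad c=(2\pi)^{d/2},\qquad
\widehat\varphi(\xi)=\F(\varphi)(\xi)=\frac1c\int_{\R^d}e^{-i\xi^Tx}\varphi(x)\,dx .
\]
A positive Borel measure $\mu$ on $\R^d$ is \textit{slow-growing}, written
$\mu\in\MSG$, if $\int w^{-N}d\mu<\infty$ for some $N\in\mathbb{N}$. If it is also
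even, it is called a \textit{spectral measure}. The covariance of a real
stationary GeRF $Z$ is described by such a measure, denoted $\mu_Z$. As in
\citet{CAD2018}, all fields are centered.

A function $g$ is \textit{Hermitian} if $g(-\xi)=\overline{g(\xi)}$. A
\textit{symbol function} is a continuous, polynomially bounded, Hermitian function
$g:\R^d\to\mathbb{C}$. Its operator is $\Lg=\F^{-1}(g\,\F(\cdot))$. Precise
definitions, and the proof of the following proposition, are given in
Section~\ref{sec:proof}.

\begin{Prop}
\label{prop:filter}
For every symbol function $g$ and every real stationary GeRF $U$, the field
$\Lg U$ is well defined. It is a real stationary GeRF, and its spectral measure is
$|g|^2\mu_U$.
\end{Prop}

\subsection{Statement of the theorem}

Given a source term $X$, consider the equation
\begin{equation}
\label{eq:spde}
\Lg U\stackrel{2nd\ o.}{=}X,
\end{equation}
which asks that $\Lg U$ and $X$ have equal covariances. We put $|g|^{-2}=+\infty$
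where $g$ vanishes, with the usual rule $0\cdot\infty=0$.

\begin{Theo}[\citealp{CAD2018}]
\label{theo:main}
Fix a symbol function $g$ and a real stationary GeRF $X$ on $\R^d$. Equation
\eqref{eq:spde} is solved by some real stationary GeRF if and only if
\begin{equation}
\label{eq:cond}
\int_{\R^d}\frac{d\mu_X(\xi)}{|g(\xi)|^2(1+|\xi|^2)^N}<\infty
\qquad\text{for some }N\in\mathbb{N}.
\end{equation}
When \eqref{eq:cond} holds, $\mu^*=|g|^{-2}\mu_X$ is a spectral measure, and every
real stationary GeRF having this spectral measure solves \eqref{eq:spde}.
Furthermore, $\mu^*$ is the only $\nu\in\MSG$ satisfying
\begin{equation}
\label{eq:division}
|g|^2\nu=\mu_X
\end{equation}
if and only if $g$ has no zero.
\end{Theo}

\begin{Rem}
The proof produces an explicit solution. Let $I$ be the integral in
\eqref{eq:cond}. If $0<I<\infty$, one solution is the wave \eqref{eq:wave} below,
with frequency distribution $I^{-1}|g|^{-2}w^{-N}\mu_X$. Since \eqref{eq:spde}
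only compares covariances, it does not matter on which probability space this wave
is defined.
\end{Rem}

\section{Framework and proof of the theorem}
\label{sec:proof}

\subsection{Stationary generalized random fields}

Let $\Sch$ be the complex Schwartz space on $\R^d$. A (centered) \textit{real
GeRF} is a continuous linear map $Z$ from $\Sch$ to the centered elements of some
$L^2(\Omega,\mathbb{P})$, such that $Z(\varphi)$ is real when $\varphi$ is real.
It is \textit{stationary} if there is a real even $\rho\in\Sch'$ with
$\E[Z(\varphi)\overline{Z(\psi)}]=\langle\rho,\varphi*\psi^\star\rangle$, where
$\psi^\star(x)=\overline{\psi(-x)}$.

The spectral measure, which already appears in the statement of
Theorem~\ref{theo:main}, is defined by the Bochner--Schwartz theorem
\citep[Chapter~II, \S3.3]{GelfandVilenkin}: \textit{if $\rho\in\Sch'$ and
$\langle\rho,\varphi*\varphi^\star\rangle\ge0$ for all $\varphi\in\Sch$, then
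$\rho=\F(\mu)$ for a unique $\mu\in\MSG$.} Here $\mu$ is even because $\rho$ is.
As $\F(\varphi*\psi^\star)=c\,\widehat\varphi\,\overline{\widehat\psi}$, a real
GeRF $Z$ is stationary with spectral measure $\mu$ exactly when
\begin{equation}
\label{eq:cov}
\E\big[Z(\varphi)\overline{Z(\psi)}\big]
=c\int\widehat\varphi\,\overline{\widehat\psi}\,d\mu,
\qquad \varphi,\psi\in\Sch .
\end{equation}
The covariance determines $\mu$: taking $\widehat\psi=1$ on the support of
$\widehat\varphi\in C_c^\infty$ recovers the integrals of all functions in
$C_c^\infty$. Also, for every Borel function $f$,
\begin{equation}
\label{eq:bound}
\int|f|^2\,d\mu\le\Big(\sup w^N|f|\Big)^2\int w^{-N}d\mu .
\end{equation}
Hence a linear map that satisfies \eqref{eq:cov} for a spectral measure $\mu$ is
automatically continuous on $\Sch$.

\subsection{The operator $\Lg$}

If $g$ is a smooth symbol function with polynomially bounded derivatives,
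transposing $\F^{-1}(g\,\F(\cdot))$ gives
$\Lg U(\varphi)=U(\F^{-1}(\overline g\,\widehat\varphi))$, because
$g(-\xi)=\overline{g(\xi)}$. For a general symbol function,
$\overline g\,\widehat\varphi$ need not lie in $\Sch$. Call a sequence
$(\varphi_n)$ in $\Sch$ \textit{admissible for $\varphi$} if
\[
\sup w^k\,\big|\widehat{\varphi_n}-\overline g\,\widehat\varphi\big|
\longrightarrow0\qquad\text{for every }k\in\mathbb{N},
\]
and define
\begin{equation}
\label{eq:def}
\Lg U(\varphi)=\lim_{n\to\infty}U(\varphi_n)\quad\text{in }L^2(\Omega,\mathbb{P}).
\end{equation}
This is the definition of \citet[Appendix~B]{CAD2018}, written in terms of $U$
instead of $\F(U)$. Proposition~\ref{prop:filter} includes the claims that
admissible sequences exist, that the limit exists, and that it does not depend on
the sequence.

\subsection{Random waves}

\begin{Prop}
\label{prop:wave}
Every spectral measure $\mu$ is the spectral measure of a real stationary GeRF.
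\end{Prop}

\noindent\textbf{Proof:} If $\mu=0$, take $U=0$. Otherwise choose $N$ such that
$I=\int w^{-N}d\mu$ is finite. Let $\Xi$ have distribution $I^{-1}w^{-N}\mu$, let
$\Theta$ be independent of $\Xi$ and uniform on $[0,2\pi]$, and set
\begin{equation}
\label{eq:wave}
U(x)=\sqrt{2I/c}\;\,w(\Xi)^{N/2}\cos(\Xi^Tx+\Theta).
\end{equation}
For $\varphi\in\Sch$,
\[
U(\varphi):=\int U(x)\varphi(x)\,dx
=\sqrt{cI/2}\;\,w(\Xi)^{N/2}
\big(e^{-i\Theta}\widehat\varphi(\Xi)+e^{i\Theta}\widehat\varphi(-\Xi)\big)
\]
is a bounded centered random variable, linear in $\varphi$ and real for real
$\varphi$. Since $\E\,e^{\pm2i\Theta}=0$ and $\Xi$ is symmetric,
\[
\E\big[U(\varphi)\overline{U(\psi)}\big]
=cI\;\E\Big[w(\Xi)^N\,\widehat\varphi(\Xi)\,\overline{\widehat\psi(\Xi)}\Big]
=c\int\widehat\varphi\,\overline{\widehat\psi}\,d\mu .
\]
This is \eqref{eq:cov}. $\blacksquare$

\subsection{Proof of the result}

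\subsubsection{Proof of Proposition \ref{prop:filter}}

Choose $m$ so that the continuous function $g/w^m$ vanishes at infinity. Such a
function is a uniform limit of functions in $C_c^\infty$ (cut off, then mollify).
Multiplying back by $w^m$, we get $g_n\in C_c^\infty$ with
\[
|g_n-g|\le w^m/n .
\]
Then $\varphi_n=\F^{-1}(\overline{g_n}\,\widehat\varphi)$ is admissible for
$\varphi$, since $w^{k+m}\widehat\varphi$ is bounded for every $k$.

For any admissible sequence, \eqref{eq:bound} shows that
$\widehat{\varphi_n}\to\overline g\,\widehat\varphi$ in $L^2(\mu_U)$. By
\eqref{eq:cov}, $U(\varphi_n)$ is then a Cauchy sequence. Interlacing two
admissible sequences gives another one, so the limit \eqref{eq:def} does not
depend on the choice. It is centered and linear in $\varphi$. If $\varphi$ is
real, then $\overline g\,\widehat\varphi$ is Hermitian, so
$(\operatorname{Re}\varphi_n)$ is admissible too and the limit is real. Passing to
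the limit in \eqref{eq:cov} gives
\[
\E\big[\Lg U(\varphi)\,\overline{\Lg U(\psi)}\big]
=c\int\widehat\varphi\,\overline{\widehat\psi}\;|g|^2\,d\mu_U .
\]
This is \eqref{eq:cov} for the measure $|g|^2\mu_U$, which is even and
slow-growing because $|g|$ is even and polynomially bounded. $\blacksquare$

\subsubsection{Proof of Theorem \ref{theo:main}}

By Proposition~\ref{prop:filter}, a real stationary GeRF $U$ solves
\eqref{eq:spde} if and only if $\mu_U$ solves \eqref{eq:division}. The Borel
measure $\mu^*=|g|^{-2}\mu_X$ is always defined and even, and \eqref{eq:cond} says
that it is slow-growing. Since $|g|^{-2}|g|^2=\mathbf{1}_{\{g\ne0\}}$, every
positive solution $\nu$ of \eqref{eq:division} satisfies
\begin{equation}
\label{eq:key}
\mu^*=\mathbf{1}_{\{g\neq0\}}\,\nu .
\end{equation}

\textit{Existence.} If $U$ solves \eqref{eq:spde}, then $\mu^*\le\mu_U$ by
\eqref{eq:key}, so \eqref{eq:cond} holds. Conversely, assume \eqref{eq:cond}. Then
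$\mu^*$ is a spectral measure and $\mu_X(\{g=0\})=0$, so that
$|g|^2\mu^*=\mathbf{1}_{\{g\neq0\}}\mu_X=\mu_X$. Thus every real stationary GeRF
with spectral measure $\mu^*$ solves \eqref{eq:spde}, and
Proposition~\ref{prop:wave} provides one.

\textit{Uniqueness.} If $g$ has no zero, \eqref{eq:key} reads $\nu=\mu^*$. If
$g(\xi_0)=0$, then $g(-\xi_0)=0$ as well, and $\mu^*+\delta_{\xi_0}+\delta_{-\xi_0}$
is a second spectral measure solving \eqref{eq:division}. $\blacksquare$

\section{Conclusion}
\label{sec:conclusion}

Once spectral measures are defined, the criterion of \citet{CAD2018} follows from
a uniform approximation, the completeness of $L^2(\Omega,\mathbb{P})$, the
covariance of one cosine and the identity \eqref{eq:key}. The wave \eqref{eq:wave}
is not Gaussian, and it is not claimed to satisfy $\Lg U=X$ almost surely. The
theorem asks for neither property, and this freedom is what allows so simple a
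solution.

\end{document}
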